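\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\hcal}{\mathcal H}
\newcommand{\bcal}{\mathcal B}
\newcommand{\dcal}{\mathcal D}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}

\title[Bergman geodesics with arbitrary endpoints]
{Bergman geodesics with arbitrary endpoints on toric varieties:
a sharp gradient estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

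\begin{abstract}
Song and Zelditch proved that Bergman geodesics converge in $C^2$ to the
Monge-Amp\`ere geodesic between two torus invariant K\"ahler metrics on a
smooth toric variety. We determine what holds without the invariance
hypothesis. For arbitrary smooth endpoints, the error at height $k$ has
modulus of continuity $Ck^{-1}\log(1+k\,\dist)$. Thus Bergman geodesics
are uniformly Lipschitz, and they converge in $C^\beta$ for every
$\beta<1$, at the rate $k^{\beta-1}$. The same is true on homogeneous
manifolds, on free quotients of vector spaces by reductive groups, and on
every polarized manifold when the endpoints lie in a $C^1$ neighborhood
of a fixed potential. No smoothness or non-degeneracy of the geodesic is
assumed. In dimension at least four the modulus is optimal at every scale.
\end{abstract}

\maketitle

\section{Introduction}

Let $L\to M$ be an ample line bundle over a compact connected complex
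manifold of dimension $m$. We write Hermitian metrics on $L$ as
$e^{-\phi}$ and call $\phi$ a weight. This article concerns the space
\begin{equation}
\hcal=\{\phi \text{ smooth}:\ \omega_\phi=i\ddbar\phi>0\}
\end{equation}
with the Riemannian metric of Mabuchi, Semmes and Donaldson, and the
approximation of its geodesic segments by those of the symmetric spaces
$\bcal_k$ of inner products on $H^0(M,L^k)$.

The approximation is always uniform. Estimates for derivatives are known
under symmetry assumptions that make the geodesic smooth and provide one
orthogonal basis for all the inner products involved. For general
endpoints there is no such basis, and the geodesic need not be $C^2$
\cite{LV}. Our aim is a sharp first order estimate in this situation.

\subsection{Background}

For $\phi\in\hcal$, the inner product $Hilb_k(\phi)\in\bcal_k$ is given by
$$
\|s\|^2=\frac{\dim H^0(M,L^k)}{\int_M\omega_\phi^m}
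\int_M|s|^2e^{-k\phi}\,\omega_\phi^m .
$$
Fix $\phi_0,\phi_1\in\hcal$, with norms $\|\cdot\|_0,\|\cdot\|_1$. Choose
a basis $\{s_j\}$ which is orthonormal for the first and orthogonal for
the second, with $\|s_j\|_1=e^{-\lambda_j}$. Along the geodesic of
$\bcal_k$ the basis stays orthogonal and $\|s_j\|_t=e^{-\lambda_jt}$. The
{\it Bergman geodesic} is the path of weights
\begin{equation}\label{BG}
\phi_k(t,z)=\frac1k\log\sum_je^{2\lambda_jt}|s_j(z)|^2
=\frac1k\log\sup_{\|s\|_t=1}|s(z)|^2 .
\end{equation}

A subgeodesic is a path of weights which is plurisubharmonic (psh) on
$\{0<\Re\zeta<1\}\times M$ as a function of $t=\Re\zeta$ and $z$. The
{\it Monge-Amp\`ere geodesic} $\phi_t$ is the largest subgeodesic with
boundary values at most $\phi_0,\phi_1$. It attains these values, and it
is $C^{1,1}$ on $[0,1]\times M$ by Chen \cite{Ch} and
Chu-Tosatti-Weinkove \cite{CTW}. We study the function
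$$
E_k(t,z)=\phi_k(t,z)-\phi_t(z),\qquad (t,z)\in[0,1]\times M .
$$

Phong-Sturm \cite{PS} proved that $E_k\to0$ in a weak $C^0$ sense, and
Berndtsson \cite{B} obtained the uniform rate $\log k/k$. For torus
invariant endpoints on a toric variety, Song-Zelditch \cite{SZ} proved
$\|E_k\|_{C^2}=O(k^{-1/3+\epsilon})$. Rubinstein-Zelditch \cite{RZ}
extended the $C^2$ convergence to harmonic maps into the space of toric
metrics, and Feng \cite{F} proved $C^\infty$ convergence for invariant
metrics on Abelian varieties. Deleporte-Zelditch \cite{DZ} treated the
real analytic initial value problem for short times. Recently
B\l ocki-Darvas \cite{BD} bounded the Bergman metrics of a single weight
whose curvature is bounded above and has a positive lower bound. They
point out that $C^{1,\alpha}$ convergence for geodesics is known only in
the toric setting.

\subsection{Statement of results}

Let a reductive group $G$ act linearly on a vector space $V$, and let
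$\chi$ be a character. Let $V^{ss}$ be the set of points where some
polynomial with $F(gZ)=\chi(g)^jF(Z)$, $j\ge1$, is non-zero. If $G$ acts
freely on $V^{ss}$ and $M=V^{ss}/G$ is compact, we call $M$, with the
ample bundle defined by $\chi$, a {\it linear quotient}. By the Delzant
construction every smooth polarized toric variety is a linear quotient.
So are Grassmannians, and some manifolds with no holomorphic vector
fields, such as the quintic del Pezzo surface.

\begin{theo}\label{MAIN}
Let $\phi_0,\phi_1\in\hcal$, and assume one of the following:
\begin{itemize}
\item[(a)] $M$ is toric, or more generally $(M,L)$ is a linear quotient;
\item[(b)] $M$ is homogeneous;
\item[(c)] $(M,L)$ is arbitrary, and
$|\partial(\phi_j-\phi_*)|\le\epsilon_*$ for $j=0,1$, where
$\phi_*\in\hcal$ and $\epsilon_*>0$ depends only on $\phi_*$.
\end{itemize}
Then there is $C$ such that for all large $k$ and all
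$p,q\in[0,1]\times M$,
\begin{equation}\label{MOD}
|E_k(p)-E_k(q)|\le\frac Ck\log\big(1+k\dist(p,q)\big).
\end{equation}
In particular the Bergman geodesics are uniformly Lipschitz, and
\begin{equation}\label{RATE}
\|\phi_k-\phi\|_{C^{0,\beta}([0,1]\times M)}\le C_\beta\,k^{\beta-1},
\qquad 0<\beta\le1 .
\end{equation}
\end{theo}

In (a) and (b) the endpoints are arbitrary. The conclusion is weaker than
the one in \cite{SZ} for invariant endpoints, but the following
complement shows that it cannot be strengthened.

\begin{theo}\label{SHARP}
Let $(M,L)$ be any polarized manifold of dimension $m\ge4$, and let
$\phi_*\in\hcal$. There are $\phi_0,\phi_1\in\hcal$, arbitrarily
$C^1$-close to $\phi_*$, and an embedded holomorphic disc $D\subset M$
with center $o$, such that for all large $k$
$$
E_k(\tfrac12,z)-E_k(\tfrac12,o)\ge\frac2k\log\big(k\dist(z,o)\big)-\frac Ck,
\qquad z\in D,\quad\dist(z,o)\ge\frac1k .
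$$
\end{theo}

So for $m\ge4$, in each of the three cases, the modulus \eqref{MOD} and
all the rates \eqref{RATE} are optimal up to constants. The range
$\beta<1$ of convergence is optimal as well.

\subsection{Heuristic proof}

The quantity $e^{kE_k}$ lies between $ck^{-m}$ and $C$. Cauchy estimates
therefore bound $\nabla\phi_k$ only by $k^{(m-1)/2}$. What is needed is a
comparison of two extremal problems at the same point $z$. Given a
section with a large derivative at $z$, we must produce a section with a
large value there.

On $\C\mathbb P^m$ one applies $k^{-1}X$, where $X$ is a holomorphic
vector field. In general there are too few vector fields, and we use
differential operators of higher order in $k^{-1}\partial$. At $z$, such
an operator can be expanded in powers of
$k^{-1}\partial-\partial\phi_t(z)$. Since $\phi_t$ is $C^{1,1}$, each
power gains $k^{-1/2}$, so the high powers are smaller than any
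polynomial loss. Finitely many operators then suffice to solve for the
low powers. For the same reason the operators need only be defined near
the graph of $\partial\phi_t$, and need only be approximately holomorphic.

\subsection{Outline of the rigorous proof}

Fix a volume form $dV$ and a finite atlas of charts in which $L$ is
trivialized. For $\tau\in\R$ put
$$
w_\tau=\min(\phi_0,\phi_1-\tau),\qquad
N_\tau(s)^2=\int_M|s|^2e^{-kw_\tau}dV .
$$
Let $N_\tau^*$ be the dual norm on linear functionals on $H^0(M,L^k)$,
and let $K_\tau(z)=\sup|s(z)|^2/N_\tau(s)^2$ be the Bergman kernel. The
proof has three ingredients. The first replaces the norms $\|\cdot\|_t$,
which are not given by integrals over $M$, by the norms $N_\tau$.

\begin{lem}[Superposition]\label{SUPER}
For $0<t<1$ and every linear functional $\ell$,
$$
\sum_je^{2\lambda_jt}|\ell(s_j)|^2\asymp
k^{-m}\sin(\pi t)\int_\R N_\tau^*(\ell)^2\,e^{kt\tau}\,k\,d\tau,
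$$
with constants independent of $k$, $t$ and $\ell$.
\end{lem}

Symbols of differential operators on $L^k$ are functions on the twisted
cotangent bundle $W\to M$, which contains the compact set
$$
\Gamma=\{(z,\partial\phi_t(z)):\ z\in M,\ 0\le t\le1\}.
$$
In \S\ref{SYMB} we define when an open subset of $W$ has {\it enough
symbols}.

\begin{lem}[Quantization]\label{QUANT}
In each of the cases (a), (b), (c), the set $\Gamma$ has a neighborhood
with enough symbols.
\end{lem}

\begin{lem}[Markov inequality]\label{MARKOV}
Suppose $\Gamma$ has a neighborhood with enough symbols. Then there is
$C$ such that, for all large $k$, all $\tau\in\R$ and all $z$ in a chart,
$$
|\partial s(z)|\le Ck\,K_\tau(z)^{1/2}N_\tau(s),\qquad s\in H^0(M,L^k).
$$
\end{lem}

These give the Lipschitz bound. Convexity then gives \eqref{MOD} at all
scales.

Several of the tools are borrowed. The weights $w_\tau$ were related to
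geodesics by Darvas-Rubinstein \cite{DR}, and their envelopes were
quantized in \cite{DLR}. Bergman kernels of weights without positivity
were studied by Berman \cite{Be1}. The space $W$ enters the geodesic
equation in the work of Semmes \cite{Se} and Donaldson \cite{Do}. To
construct operators we use Hamiltonian reduction, as in \cite{Mu} for
toric varieties, and Fedosov's recursion \cite{Fe}.

\subsection{Final remarks and further problems}

One would like to have \eqref{MOD} for all endpoints on every polarized
manifold. We have not proved this. Our argument applies whenever $\Gamma$
lies in a Stein open subset of $W$, and we do not know whether enough
symbols exist in general. They cannot always be found on all of $W$,
which has only constant holomorphic functions when $M$ is a curve of
genus at least two \cite{GW}. We make no claim of optimality for $m\le3$.

\section{Background on envelopes and Bergman kernels}

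Throughout, $k$ is large, and the positive constants $c,C$ are
independent of $k$, $t$, $\tau$ and the point of $M$.

\subsection{The envelopes $\psi_\tau$}

Let $\psi_\tau$ be the largest psh weight below $w_\tau$. By \cite{DR},
\begin{equation}\label{LEG}
\psi_\tau=\min_{0\le t\le1}(\phi_t-t\tau).
\end{equation}
Indeed, the right side is psh by Kiselman's minimum principle and lies
below $w_\tau$. Conversely, $\psi_\tau+t\tau$ is a subgeodesic with
boundary values at most $\phi_0,\phi_1$.

By \eqref{LEG} and the $C^{1,1}$ bound for $\phi_t$, in each chart
$\psi_\tau$ is uniformly Lipschitz and its real Hessian is uniformly
bounded above. It is also subharmonic. Hence its first and second
derivatives are bounded uniformly in $\tau$. Since $\phi_t$ is convex in
$t$,
\begin{equation}\label{TOUCH}
\phi_t(z)=\psi_\tau(z)+t\tau\ \text{ if }\tau=\dot\phi_t(z),
\qquad\quad
\psi_\tau=\phi_0\ \text{ on }\{\dot\phi_0\ge\tau\}.
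\end{equation}
Wherever $\psi_\tau$ touches $\phi_t-t\tau$ the two have the same
gradient. So $\Gamma$ is the union of the graphs of the
$\partial\psi_\tau$.

\subsection{$L^2$ estimates}

We use two standard theorems; see \cite{De}. Put $\omega=\omega_{\phi_0}$.
Let $\Psi$ be a possibly singular weight on $L^k$ with
$i\ddbar\Psi+Ric\,\omega\ge\gamma\omega$, where $\gamma>0$ is continuous.
By H\"ormander's theorem, each $\dbar$-closed $(0,1)$-form $g$ with
values in $L^k$ equals $\dbar v$ with
$$
\int|v|^2e^{-\Psi}dV\le C\int\gamma^{-1}|g|^2e^{-\Psi}dV,
$$
provided the right side is finite. By the Ohsawa-Takegoshi theorem, if
$\Psi$ is continuous and $\gamma$ exceeds a constant depending on
$(M,\omega)$, then for each $z$ there is a holomorphic section $s\ne0$
with $\int|s|^2e^{-\Psi}dV\le C|s(z)|^2e^{-\Psi(z)}$.

Let $\psi$ be a Lipschitz psh weight. Both theorems apply to
$\Psi=(k-k_0)\psi+k_0\phi_0$ with $k_0$ fixed and large. Since
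$\Psi-k\psi$ has bounded oscillation, they hold for $k\psi$ with
$\gamma=1$. The constants depend only on the Lipschitz constant of $\psi$.

\begin{lem}\label{DBAR}
For such $\psi$ and any bounded $\dbar$-closed $g$, there is a continuous
$v$ with $\dbar v=g$ and
$\sup|v|e^{-k\psi/2}\le Ck^m\sup|g|e^{-k\psi/2}$.
\end{lem}

\begin{proof}
Take the H\"ormander solution. On $B=B(z,1/k)$ the weight $k\psi$ has
bounded oscillation, and the Bochner-Martinelli formula gives
$|v(z)|\le C(k^m\|v\|_{L^2(B)}+k^{-1}\sup_B|g|)$.
\end{proof}

For $z$ in a chart put $\xi=\partial\psi_\tau(z)\in\C^m$, and define
\begin{equation}\label{ELL}
\ell_\alpha(s)=\big((k^{-1}\partial-\xi)^\alpha s\big)(z),
\end{equation}
where $\xi$ is held constant during the differentiation.

\begin{lem}\label{KER}
The following hold uniformly in $\tau$ and $z$.
\begin{enumerate}
\item $|\ell_\alpha(s)|\le
C_\alpha k^{m-|\alpha|/2}e^{k\psi_\tau(z)/2}N_\tau(s)$.
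\item $K_\tau(z)\ge c\,e^{k\psi_\tau(z)}$.
\item There is $R$ such that $K_\tau(z)\ge c\,k^me^{k\phi_0(z)}$
whenever $\psi_\tau=\phi_0$ on $B(z,Rk^{-1/2})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $N_\tau(s)=1$. The weights $w_\tau$ are uniformly Lipschitz, so
the mean value inequality on balls of radius $1/k$ gives
$|s|^2\le Ck^{2m}e^{kw_\tau}$. The psh weight
$k^{-1}\log(|s|^2/Ck^{2m})$ thus lies below $w_\tau$, hence below
$\psi_\tau$. By the $C^{1,1}$ bound, $F(y)=s(y)e^{-k\xi\cdot(y-z)}$
satisfies $|F|\le Ck^me^{k\psi_\tau(z)/2}$ on $B(z,k^{-1/2})$. Now apply
Cauchy's estimate to $\ell_\alpha(s)=k^{-|\alpha|}\partial^\alpha F(z)$.

(2) This follows from the Ohsawa-Takegoshi theorem, as
$\psi_\tau\le w_\tau$.

(3) Take $z=0$ and $r=Rk^{-1/2}$. Let $\theta$ be a cutoff supported in
the unit ball and equal to $1$ near $0$. Add
$m\,\theta(y/r)\log|y/r|^2\le0$ to $\Psi$. This term has complex Hessian
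at least $-Ck/R^2$. So for a fixed large $R$ we may take $\gamma\ge ck$
on the support of $\theta(y/r)$. Put
$\sigma=\theta(y/r)e^{k\xi\cdot y}$ and solve $\dbar v=\dbar\sigma$. The
singularity of the weight forces $v(0)=0$, and H\"ormander's estimate
gives $\int|\sigma-v|^2e^{-k\psi_\tau}dV\le Ck^{-m}e^{-k\phi_0(0)}$.
\end{proof}

\section{Superposition: Proof of Lemma \ref{SUPER}}

Since $\dim H^0(M,L^k)\asymp k^m$ and
$e^{-k\phi_0}+e^{k\tau}e^{-k\phi_1}\asymp e^{-kw_\tau}$, we have
$$
\|s\|_0^2+e^{k\tau}\|s\|_1^2\asymp k^mN_\tau(s)^2 .
$$
The basis $\{s_j\}$ is orthogonal for the left side. Passing to dual
norms gives
$$
\sum_j\frac{|\ell(s_j)|^2}{1+e^{k\tau-2\lambda_j}}
\asymp k^{-m}N_\tau^*(\ell)^2 .
$$
The lemma follows by integrating in $\tau$, using Euler's integral
$$
e^{2\lambda t}=\frac{\sin\pi t}{\pi}\int_\R
\frac{e^{kt\tau}}{1+e^{k\tau-2\lambda}}\,k\,d\tau .
$$
\qed

\section{Symbols and operators: Proof of Lemma \ref{QUANT}}\label{SYMB}

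\subsection{The twisted cotangent bundle}

The fiber $W_z$ is the set of $1$-jets at $z$ of non-vanishing local
holomorphic sections $\sigma$ of $L$, modulo constant factors. In a chart
it has the affine coordinates $\xi=\partial\log\sigma(z)$. A $C^1$ weight
$\psi$ defines the section $\xi=\partial\psi(z)$ of $W$; this is the jet
for which $|\sigma|^2e^{-\psi}$ is critical at $z$.

Let $\dcal_n$ be the holomorphic vector bundle on $M$ whose fiber at $z$
consists of the sequences of maps
$$
s\longmapsto\sum_{i+|\alpha|\le n}b_{i\alpha}\,k^{-i}
(k^{-1}\partial)^\alpha s(z)\in L_z^k,
$$
defined on germs of sections of $L^k$, with $b_{i\alpha}\in\C$
independent of $k$. Changes of coordinates and of frame preserve this
form. We pull $\dcal_n$ back to $W$, where it has the local frame
$$
e_{i\alpha}=k^{-i}(k^{-1}\partial-\xi)^\alpha,\qquad i+|\alpha|\le n .
$$
Let $F^j$ be the span of the $e_{i\alpha}$ with $2i+|\alpha|\ge j$. The
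{\it symbol} of $P=\sum c_{i\alpha}e_{i\alpha}$ is $c_{00}$.

These notions do not depend on the chart. We claim that $P\in F^j$ at
$(z,\xi)$ if and only if
\begin{equation}\label{INV}
P(f\sigma^k)/\sigma(z)^k=O(k^{-(j+l)/2})
\end{equation}
for all $l\ge0$, all germs $f$ vanishing to order $l$ at $z$, and all
$\sigma$ representing $\xi$. To see this, write
$\sigma=e^{\xi\cdot(y-z)+g}$ with $g=O(|y-z|^2)$. Then
$e_{i\alpha}(f\sigma^k)=k^{-i-|\alpha|}\partial^\alpha(fe^{kg})(z)$, and
the last factor is a polynomial in $k$ of degree at most
$(|\alpha|-l)/2$. This proves \eqref{INV} for $P\in F^j$. The converse
follows by taking $g=0$ and $f=(y-z)^\alpha$. The same computation shows
that the symbol is $\lim_kP(\sigma^k)/\sigma(z)^k$.

A pulled back bundle has a canonical flat derivative $d_\xi$ along the
fibers of $W$. It takes values in the bundle tensored with the relative
cotangent bundle $\Omega$. If $1_l$ is the $l$th unit multi-index, then
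\begin{equation}\label{DXI}
\partial_{\xi_l}P=\sum\big(\partial_{\xi_l}c_{i\alpha}
-(\alpha_l+1)c_{i,\alpha+1_l}\big)e_{i\alpha}.
\end{equation}

\begin{defin}
Let $U\subset W$ be open. A holomorphic section $P$ of some $\dcal_n$
over $U$ is {\it admissible} if $d_\xi P$ takes values in
$F^{4m}\otimes\Omega$. The set $U$ has {\it enough symbols} if, for each
$p\in U$, every holomorphic $2m$-jet at $p$ on the fiber through $p$ is
the jet of the symbol of an admissible section over $U$.
\end{defin}

By \eqref{DXI}, an admissible section with symbol $a$ satisfies
\begin{equation}\label{TAYLOR}
c_{0\alpha}=\partial_\xi^\alpha a/\alpha!,\qquad|\alpha|\le4m .
\end{equation}

\subsection{Toric varieties and linear quotients}

\begin{prop}\label{GIT}
If $(M,L)$ is a linear quotient, then $W$ has enough symbols.
\end{prop}

\begin{proof}
Local sections of $L^k$ are holomorphic functions on invariant open
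subsets of $V^{ss}$ with $F(gZ)=\chi(g)^kF(Z)$. If $Z$ lies over $z$, the
map $\sigma\mapsto d\log\sigma(Z)$ identifies $W_z$ with the set of
$\eta\in V^*$ such that
\begin{equation}\label{MOMENT}
\langle\eta,XZ\rangle=d\chi(X)\qquad\text{for all }X\in\mathfrak g .
\end{equation}

Let $a(Z,\eta)$ be a $G$-invariant polynomial on $V\times V^*$. The
operator $a(Z,k^{-1}\partial_Z)$, with derivatives written on the right,
commutes with $G$. So it acts on local sections of $L^k$. Applying it to
$f\sigma^k$ shows that it is a holomorphic section $P$ of some $\dcal_n$
over $M$, with symbol $a$. Thus $d_\xi P=0$, and $P$ is admissible. The
invariant polynomials form an algebra, so it remains to show that they
provide local coordinates on $W_z$ at each point.

We first show that the orbit of $(Z,\eta)$ is closed in $V\times V^*$.
If not, the Hilbert-Mumford criterion \cite{K} gives a non-trivial one
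parameter subgroup $\rho$ for which $\rho(u)(Z,\eta)$ has a limit
$(Z_0,\eta_0)$ as $u\to0$. The limit is fixed by $\rho$ and satisfies
\eqref{MOMENT}. Hence $\chi\circ\rho$ is trivial. The polynomials
defining $V^{ss}$ then take the same values at $Z$ and $Z_0$, so
$Z_0\in V^{ss}$. This contradicts the freeness of the action.

The orbit is therefore closed and has trivial stabilizer. By Luna's slice
theorem \cite{Lu}, its tangent space is the common kernel of the
differentials of the invariant polynomials. A non-zero vector
$(0,\dot\eta)$ is not tangent to the orbit, since $XZ=0$ implies $X=0$.
So these differentials span the cotangent space of $W_z$.
\end{proof}

This proves case (a) of Lemma \ref{QUANT}.

\subsection{Stein open sets}

\begin{prop}\label{STEIN}
If $U\subset W$ is Stein, then every holomorphic function on $U$ is the
symbol of an admissible section. In particular $U$ has enough symbols.
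\end{prop}

\begin{proof}
We work in $\dcal_{4m}$. Put $\gr^j=F^j/F^{j+1}$ and $\gr^{-1}=0$. By
\eqref{DXI}, $d_\xi$ induces maps of holomorphic vector bundles
\begin{equation}\label{KOSZUL}
\gr^{j+1}\xrightarrow{\ \delta\ }\gr^j\otimes\Omega
\xrightarrow{\ \delta\ }\gr^{j-1}\otimes\Lambda^2\Omega .
\end{equation}
Identify $e_{i\alpha}$ with the monomial $k^{-i}Y^\alpha$. Then $-\delta$
is the exterior derivative on polynomial forms in $Y$. For $0\le j<4m$
all monomials of the relevant degrees occur, so \eqref{KOSZUL} is exact.

Suppose $P$ has symbol $a$ and $d_\xi P\in F^j\otimes\Omega$, with
$j<4m$. For $j=0$ we can take multiplication by $a$. Since $d_\xi^2=0$,
the class of $d_\xi P$ in $\gr^j\otimes\Omega$ is a section of
$\ker\delta$. The bundle map $F^{j+1}\to\ker\delta$ is surjective. By
Cartan's Theorem B, this class is the image of a holomorphic section $P'$
of $F^{j+1}$ over $U$. Then $P-P'$ has symbol $a$, and
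$d_\xi(P-P')\in F^{j+1}\otimes\Omega$. After $4m$ steps we obtain an
admissible section.

Finally, every finite jet at a point of a Stein manifold is the jet of a
global holomorphic function.
\end{proof}

The space $W$ is the canonical extension of $M$ for the class $c_1(L)$.
It is Stein when $M$ is homogeneous, by Greb-Wong \cite{GW} and
H\"oring-Peternell \cite{HP}. This proves case (b).

\subsection{Nearby endpoints}

In this subsection we use the metric $\omega_*=\omega_{\phi_*}$. The
function $\varrho=|\xi-\partial\phi_*(z)|^2$ is proper on $W$. Along its
zero set, its Levi form is
$$
|d\xi-(\phi_*)_{zz}\,dz|^2+|(\phi_*)_{z\bar z}\,d\bar z|^2>0 .
$$
For small $\epsilon$ the set $\{\varrho<\epsilon^2\}$ thus has the
strictly psh exhaustion $-\log(\epsilon^2-\varrho)$, and is Stein by
Grauert's theorem. Case (c) follows from Proposition \ref{STEIN} and the
next lemma. Its proof uses the standard gradient computation for the
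Monge-Amp\`ere equation; compare \cite{Bl}.

\begin{lem}
Let $B>0$ bound the bisectional curvature of $\omega_*$ in absolute
value. If $|\partial(\phi_j-\phi_*)|\le\epsilon_*<B^{-1/2}$ for $j=0,1$,
then $|\partial(\psi_\tau-\phi_*)|\le\epsilon_*$ for all $\tau$.
\end{lem}

\begin{proof}
The function $\psi_\tau-\phi_*$ is the $\omega_*$-psh envelope of
$w_\tau-\phi_*$. Using regularized minima, we may approximate the latter
uniformly by smooth $f$ with $|\partial f|\le\epsilon_*$. So it suffices
to treat the envelope of such an $f$.

For $b>0$ and $0\le a\le1$, let $u$ be the Aubin-Yau solution of
$$
(\omega_*+i\ddbar u)^m=e^{b(u-af)}\omega_*^m .
$$
It depends smoothly on $a$ and vanishes for $a=0$. For $a=1$ it converges
uniformly to the envelope of $f$ as $b\to\infty$, by Berman \cite{Be2}.

At a maximum of $|\partial u|^2$, choose normal coordinates in which
$\omega_*+i\ddbar u$ is diagonal with entries $\nu_i$. Differentiating
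the equation gives $\sum_i\nu_i^{-1}u_{i\bar ij}=b(u_j-af_j)$. Hence
$$
0\ge\sum_i\frac{(|\partial u|^2)_{i\bar i}}{\nu_i}
\ge2b|\partial u|\big(|\partial u|-\epsilon_*\big)
+\sum_i\frac{(\nu_i-1)^2-B|\partial u|^2}{\nu_i}.
$$
If $\max|\partial u|\le B^{-1/2}$, the last sum is at least $-2m$, and so
$\max|\partial u|\le\epsilon_*+\sqrt{m/b}$. For large $b$ this is less
than $B^{-1/2}$. By continuity in $a$, the improved bound holds at $a=1$.
Now let $b\to\infty$.
\end{proof}

\section{The Markov inequality: Proof of Lemma \ref{MARKOV}}

Let $U\supset\Gamma$ have enough symbols. We write $\psi,w,N,K$ for
$\psi_\tau,w_\tau,N_\tau,K_\tau$.

\begin{prop}\label{ACT}
If $P$ is admissible over $U$, then
$$
|P(z,\partial\psi(z))\,s|\le C_P\,K(z)^{1/2}N(s)
$$
for all $z\in M$, $\tau\in\R$ and $s\in H^0(M,L^k)$.
\end{prop}

\begin{proof}
The formula $u(z)=P(z,\partial\psi(z))\,s$ defines a global Lipschitz
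section of $L^k$. The coefficients of $P$ and of $d_\xi P$ are bounded on
$\Gamma$, which contains the graph of $\partial\psi$. Since $w$ is
Lipschitz, Cauchy's estimate gives
$$
|(k^{-1}\partial)^\alpha s(z)|^2e^{-kw(z)}
\le C_\alpha k^{2m}\int_{B(z,1/k)}|s|^2e^{-kw}dV .
$$
Integrating in $z$, we obtain $N(u)\le CN(s)$.

As $P$ and $s$ are holomorphic, we have almost everywhere
$$
\dbar u=\sum_l\big((\partial_{\xi_l}P)(z,\partial\psi(z))\,s\big)\;
\dbar(\partial_l\psi).
$$
The forms $\dbar(\partial_l\psi)$ are bounded. By admissibility,
$(\partial_{\xi_l}P)s$ is a combination with bounded coefficients of the
terms $k^{-i}\ell_\alpha(s)$ with $2i+|\alpha|\ge4m$. So Lemma
\ref{KER}(1) gives
$$
|\dbar u|\,e^{-k\psi/2}\le Ck^{-m}N(s).
$$
By Lemma \ref{DBAR} there is $v$ such that $u-v$ is holomorphic and
$|v|\le Ce^{k\psi/2}N(s)$. Since $\psi\le w$, we have $N(u-v)\le CN(s)$.
Therefore
$$
|u(z)|\le K(z)^{1/2}N(u-v)+|v(z)|\le CK(z)^{1/2}N(s),
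$$
where the last step uses Lemma \ref{KER}(2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{MARKOV}]
Call a functional at $z$ {\it controlled} if its $N^*$-norm is at most
$CK(z)^{1/2}$. By Lemma \ref{KER}(1) and (2), each $\ell_\alpha$ with
$|\alpha|>2m$ is controlled.

Fix $p_0=(z_0,\xi_0)\in\Gamma$. For each $|\gamma|\le2m$, choose an
admissible section $P^\gamma=\sum c^\gamma_{i\alpha}e_{i\alpha}$ whose
symbol has the $2m$-jet $(\xi-\xi_0)^\gamma$ on the fiber at $p_0$. At
$p=(z,\partial\psi(z))$,
$$
P^\gamma(p)=\sum_\alpha A_{\gamma\alpha}\ell_\alpha,\qquad
A_{\gamma\alpha}=\sum_ik^{-i}c^\gamma_{i\alpha}(p).
$$
The left side is controlled by Proposition \ref{ACT}. So are the finitely
many terms with $|\alpha|>2m$. By \eqref{TAYLOR}, the square matrix
$(A_{\gamma\alpha})_{|\gamma|,|\alpha|\le2m}$ is close to the identity
when $p$ is near $p_0$ and $k$ is large. Inverting it, we find that every
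$\ell_\alpha$ with $|\alpha|\le2m$ is controlled for such $p$.

Finitely many such neighborhoods cover $\Gamma$. The lemma follows, since
$k^{-1}\partial_ls(z)=\ell_{1_l}(s)+\xi_l\,s(z)$ and $\xi$ is bounded.
\end{proof}

\section{$C^0$ and $C^\beta$-convergence: Proof of Theorem \ref{MAIN}}

\subsection{$C^0$-convergence}

The first part of the next proposition is a form of Berndtsson's estimate
\cite{B}. We include a proof, since we also need the second part.

\begin{prop}\label{CZERO}
For any polarized manifold and any endpoints in $\hcal$,
$$
-m\log k-C\le kE_k\le C .
$$
Moreover $|kE_k|\le C$ when $\min(t,1-t)\le k^{-1/2}$.
\end{prop}

\begin{proof}
At $t=0,1$ we have $|kE_k|\le C$ by the Bergman kernel expansion
\cite{Z}. Since $\phi_k$ is a subgeodesic, the upper bound follows from
the definition of $\phi_t$.

For the lower bound, let $0<t<1$ and apply Lemma \ref{SUPER} to
evaluation at $z$. Put $\tau_0=\dot\phi_t(z)$. By \eqref{LEG},
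$\psi_\tau$ is non-increasing in $\tau$ and $\psi_\tau+\tau$ is
non-decreasing. We split the integral at $\tau_0$ and use Lemma
\ref{KER}(2) and \eqref{TOUCH}. This gives
$$
e^{k\phi_k(t,z)}\ge ck^{-m}\sin(\pi t)
\Big(\frac1t+\frac1{1-t}\Big)e^{k\phi_t(z)}\ge ck^{-m}e^{k\phi_t(z)} .
$$

Now let $t\le k^{-1/2}$. The function $\dot\phi_0$ is Lipschitz. By
\eqref{TOUCH}, Lemma \ref{KER}(3) therefore applies for all
$\tau\le\tau_1=\dot\phi_0(z)-Ck^{-1/2}$. Integrating over these $\tau$
gives
$$
e^{k\phi_k(t,z)}\ge c\,\frac{\sin\pi t}{t}\,e^{k(\phi_0(z)+t\tau_1)}
\ge c\,e^{k\phi_t(z)},
$$
because $\phi_t\le\phi_0+t\dot\phi_0+Ct^2$. The other end is symmetric.
\end{proof}

\subsection{The Lipschitz bound}

Apply Lemma \ref{SUPER} to the functionals $s\mapsto\partial_ls(z)$ and
$s\mapsto s(z)$, and compare the integrands by Lemmas \ref{QUANT} and
\ref{MARKOV}. We obtain
$$
\sum_je^{2\lambda_jt}|\partial s_j(z)|^2
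\le Ck^2\sum_je^{2\lambda_jt}|s_j(z)|^2 ,
$$
first for $0<t<1$ and then for $t=0,1$ by continuity. By \eqref{BG} and
the Cauchy-Schwarz inequality, $|\partial_z\phi_k|\le C$. The two
endpoint norms differ by a factor at most $e^{Ck}$, so $|\lambda_j|\le Ck$
and $|\partial_t\phi_k|\le C$. Hence
\begin{equation}\label{LIP}
|\nabla E_k|\le C\quad\text{on }[0,1]\times M .
\end{equation}
It suffices to prove \eqref{MOD} separately in $z$ and in $t$.

\subsection{The modulus in space}

Fix $t$. For distances at most $1/k$ we use \eqref{LIP}, and for
distances at least $k^{-1/2}$ we use Proposition \ref{CZERO}. For the
remaining range fix $z$ in a chart, and consider the psh function
$$
u(y)=k\big(\phi_k(t,y)-\phi_t(z)-2\Re\,\partial\phi_t(z)\cdot(y-z)\big).
$$
It differs from $kE_k(t,y)$ by $O(1)$ on $B(z,k^{-1/2})$. The function
$\mu(r)=\max_{|y-z|\le r}u(y)-u(z)$ is convex in $\log r$. We have
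$\mu(1/k)\le C$ by \eqref{LIP}, and $\mu(k^{-1/2})\le C\log k$ by
Proposition \ref{CZERO}. Thus
$$
\mu(r)\le C+C\log(kr),\qquad k^{-1}\le r\le k^{-1/2}.
$$
Exchanging the two points gives \eqref{MOD} at fixed $t$.

\subsection{The modulus in time}

Fix $z$, and put $e(t)=kE_k(t,z)$ and $r=k^{-1/2}$. On $[0,r]$ and
$[1-r,1]$, the function $e$ is bounded and $Ck$-Lipschitz. So
$|e(t)-e(t')|\le C\log(1+k|t-t'|)$ on these intervals.

Since $\phi_k$ is convex in $t$, we have $e''\ge-Ck$. For $t\in[r,1-r]$
this gives $e(t\pm r)\ge e(t)\pm re'(t)-C$, and hence
$|e'(t)|\le C\sqrt k\log k$ by Proposition \ref{CZERO}. On this interval,
$$
|e(t)-e(t')|\le C\log k\,\min(1,\sqrt k\,|t-t'|)\le C\log(1+k|t-t'|),
$$
by concavity of the logarithm. Adding the three intervals proves
\eqref{MOD}.

Finally \eqref{RATE} follows from $\log(1+x)\le x^\beta/\beta$ and
Proposition \ref{CZERO}. This completes the proof of Theorem \ref{MAIN}.
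\qed

\section{Sharpness: Proof of Theorem \ref{SHARP}}

We arrange that $\phi_{1/2}$ is a multiple of $\Re h$ on a finite union
of lines, where $h$ is holomorphic on each line but has no holomorphic
extension near their common point. This forces the values of sections at
that point to lose a factor $k$, while their derivatives lose nothing.

\subsection{The model}

On $\C^4$ with coordinates $x=(x_0,\dots,x_3)$, let $I$ be the ideal
generated by $f_j=x_j^8-x_0^8$, $j=1,2,3$. Its zero set $\Lambda$ is the
union of the lines $y\mapsto y(1,\zeta)$, where $\zeta$ is a triple of
eighth roots of unity. Put
$$
H=x_3^7\big(x_1^7x_2^7+x_1^9x_2^5-\tfrac12x_1^5x_2^9\big),\qquad h=H/x_0 .
$$
Thus $h$ is homogeneous of degree $20$.

\begin{lem}\label{ALG}
\begin{enumerate}
\item Let $s$ be holomorphic near $0$, let $\nu>0$, and let $a_\zeta(y)$
be the restriction of $se^{-\nu h}$ to the line $y(1,\zeta)$. Then
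$\nu|s(0)|\le\max_\zeta|a_\zeta^{(20)}(0)|$.
\item There are $Q_p\in\C[x]$ and $A_p\in I^{2p}\,\C[x,x_0^{-1}]$,
homogeneous of degree $20p+1$, such that $A_0=x_0$ and, as formal series,
$\sum_{p\ge0}\nu^pQ_p=e^{\nu h}\sum_{p\ge0}\nu^pA_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is a Cayley-Bacharach relation. The average over $\zeta$ of
$\zeta_1\zeta_2\zeta_3\,Q(1,\zeta)$ vanishes for every polynomial $Q$ of
degree at most $20$, and equals $1$ for $Q=H$. The coefficient of
$y^{20}$ in $a_\zeta$ is $Q(1,\zeta)-\nu H(1,\zeta)s(0)$, where $Q$ is
the part of $s$ of degree $20$. Now take this average.

(2) For $p=0,1$ take $Q_0=x_0$, $Q_1=H$ and $A_1=0$. Next,
$$
H^2=x_3^{14}\big(x_1^{18}x_2^{10}+2x_1^{16}x_2^{12}
-x_1^{12}x_2^{16}+\tfrac14x_1^{10}x_2^{18}\big).
$$
Each monomial is divisible by four factors from $x_1^8,x_2^8,x_3^8$. So
$H^2=F+x_0F'$ with $F\in I^4$ and $F,F'$ homogeneous. Take
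$A_2=-F/(2x_0)$ and $Q_2=F'/2$.

For $p\ge3$ we need $Q_p\equiv\sum_{i<p}A_ih^{p-i}/(p-i)!$ modulo
$I^{2p}$. Set $x_0=1$. Modulo $I^{2p}$, the polynomials are spanned by
the $x^\alpha f^\gamma$ with all $\alpha_j\le7$ and $|\gamma|\le2p-1$.
These have degree at most $16p+13\le20p+1$. Homogenizing gives $Q_p$.
\end{proof}

\subsection{The endpoints}

Choose coordinates $z=(x,x')\in\C^4\times\C^{m-4}$ centered at a point
$o\in M$, and a frame in which $\phi_*=|z|^2+O(|z|^3)$. Let
$\theta:\C\mathbb P^3\to[0,1]$ be smooth, supported in $\{x_0\ne0\}$, and
equal to $1$ near the points defined by $\Lambda$. Put
$$
q=|x|^2|f|^2+|x'|^2,\qquad\vartheta=q+2\Re(\theta h).
$$
The function $\vartheta$ is $C^2$, and is smooth where $x\ne0$.

The map $(x_if_j)_{i,j}$ is an immersion off $\Lambda$, so $q$ is
strictly psh there. On the cone $\supp d\theta$, the Levi form of $q$ in
$x$ is at least $c|x|^{16}$, while that of $\Re(\theta h)$ is
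$O(|x|^{18})$. We fix $r$ so small that, near $\{|z|\le r\}$:
\begin{itemize}
\item $\vartheta$ is psh, and strictly psh where $x\notin\Lambda$;
\item $|(1-\theta)h|\le q/4$ on $\supp\theta$;
\item $\frac45|z|^2\le\phi_*\le\frac54|z|^2$.
\end{itemize}
Where $x\in\Lambda\setminus0$, the kernel of the Levi form of $\vartheta$
is the direction of the line.

Let $J_0,J_1$ be closed arcs of angle $3\pi/2$ which cover the circle
$\{|y|=r/8\}$. Choose smooth, strictly subharmonic functions $v_j\ge0$ on
$\C$ which vanish exactly on $J_j$ and satisfy
$v_j\ge c(|y|-r/8)^2$ for $|y|\le r$. To construct $v_j$, start near
$J_j$ with $\log^2(8|y|/r)$ plus a non-negative convex function of
$\arg y$ vanishing exactly on $J_j$. Cut this off, and add a large
multiple of $g(|S|^2)$. Here $S$ maps the complement of $J_j$ conformally
onto the exterior of the unit disc, and $g$ is a smooth non-negative
convex function vanishing exactly on $(-\infty,1+\epsilon]$, with
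$\epsilon$ small.

The function $\vartheta+v_j(x_0)$ is strictly psh where $x\ne0$, and
$v_j(0)>0$. Add a small cut-off multiple of $|x|^2$, and then smooth in
the $x$ variables near $x=0$. This gives smooth, strictly psh functions
$\Phi_j$ with
$$
\Phi_j\ge\vartheta+\tfrac12v_j(x_0),\qquad
\Phi_j=\vartheta+v_j(x_0)\ \text{ for }|x|\ge r/8 .
$$
Let $v_*$ be a positive multiple of $\max(0,|x_0|-r/7)$, so small that
$v_*\le v_j/2$ for $|x_0|\le r$ and $j=0,1$.

Let $\widetilde{\max}$ be a regularized maximum which equals the maximum
when its arguments differ by at least $r^2/10$. For small $\kappa>0$ set
$$
\phi_j=\widetilde{\max}\big(\kappa\Phi_j,\ \phi_*-\tfrac12r^2\big),\qquad
\Theta=\widetilde{\max}\big(\kappa(\vartheta+v_*),\ \phi_*-\tfrac12r^2\big).
$$
These equal their first argument for $|z|\le r/2$, and their second near
$|z|=r$. So they extend to weights on $L$. We have $\phi_j\in\hcal$, and
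$\|\phi_j-\phi_*\|_{C^1}\le Cr$ once $\kappa$ is small. The weight
$\Theta$ is Lipschitz and psh, and $\Theta\le\phi_0,\phi_1$. Hence
$\Theta\le\phi_t$. From now on $\nu=\kappa k$, and we regard $\Lambda$ as
a subset of $\{x'=0\}$.

\subsection{The upper bound}

Let $s\in H^0(M,L^k)$, and define $a_\zeta$ as in Lemma \ref{ALG}. For
$y\in J_j$ we have $|a_\zeta|^2=|s|^2e^{-k\phi_j}$. The mean value
inequality on balls of radius $k^{-1/2}$, integrated along the arc, gives
$$
\|a_\zeta\|_{L^2(J_j)}\le Ck^{-1/4}\|s\|_j .
$$
Fix $r_0<r/8$ such that both arcs have harmonic measure at least $2/3$ at
every point of $\{|y|\le r_0\}$. Subharmonicity of $\log|a_\zeta|$ and
Jensen's inequality give
$$
|a_\zeta(y)|\le Ck^{-1/4}\min(\|s\|_0,\|s\|_1)^{2/3}
\max(\|s\|_0,\|s\|_1)^{1/3},\qquad|y|\le r_0 .
$$
If $s$ is spanned by the $s_j$ with $\lambda_j\in[n,n+1)$, the right side
is at most $Ck^{-1/4}e^{-|n|/6}\|s\|_{1/2}$. Summing over $n\in\mathbb Z$,
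we get $|a_\zeta(y)|\le Ck^{-1/4}\|s\|_{1/2}$ for every $s$.

Let $D$ be the disc $\{|y|<r_0\}$ in one of the lines. The last estimate
and Proposition \ref{CZERO} show that $\phi_{1/2}\le\Theta$ on $D$. Thus
$\phi_{1/2}=\Theta=2\kappa\Re h$ on $D$. By Cauchy's estimate and Lemma
\ref{ALG}(1), also $|s(o)|\le Ck^{-5/4}\|s\|_{1/2}$. That is,
\begin{equation}\label{UP}
e^{kE_k(1/2,o)}\le Ck^{-5/2}.
\end{equation}

\subsection{The lower bound}

Fix a large integer $n$, and put $Q=\sum_{p\le n}\nu^pQ_p$ and
$A=\sum_{p\le n}\nu^pA_p$. Let $\theta_k(x)$ be a rescaled cutoff,
supported in $\{|x|\le k^{-1/19}\}$ and equal to $1$ on the ball of half
that radius. Let $\theta'(z)$ be a cutoff supported in $\{|z|<r/2\}$ and
equal to $1$ on $\{|z|\le3r/8\}$. Define
$$
\sigma=\theta'\sigma_0,\qquad
\sigma_0=\theta_kQ+(1-\theta_k)\,\theta\,e^{\nu h}A .
$$

On $\supp\theta$, homogeneity gives
$|A_p|\le C|f|^{2p}|x|^{4p+1}\le Cq^p$. On $\supp\theta_k$ we have
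$\nu|x|^{20}\le k^{-1/19}$. It follows that $Q$ on $\supp\theta_k$, and
$e^{\nu h}A$ on $\supp\theta$, are bounded by
$Ce^{\nu\vartheta/2-\nu q/8}$. In particular
\begin{equation}\label{GAUSS}
|\sigma_0|^2e^{-\nu\vartheta}\le Ce^{-\nu q/4}.
\end{equation}

Next we estimate $\dbar\sigma$.
\begin{itemize}
\item On $\supp d\theta'$ we have $q+v_*\ge c$.
\item Where $\theta\ne1$ and $\theta_k\ne1$ we have $\nu q\ge ck^{1/19}$.
\item Where $\theta=1$ and $|x|\le k^{-1/19}$, Lemma \ref{ALG}(2) gives
$Q-e^{\nu h}A=O(k^{-n/19})$.
\end{itemize}
Therefore $|\dbar\sigma|e^{-k\Theta/2}\le Ck^{-(n-1)/19}$. For $n$ large,
Lemma \ref{DBAR} gives a holomorphic section $s$ with
$|s-\sigma|e^{-k\Theta/2}\le k^{-m}$.

The function $q+v_j(x_0)$ dominates a multiple of the squared distance to
the circles $\Lambda\cap\{|x_0|=r/8\}$. So by \eqref{GAUSS},
$$
\|s\|_j^2\le Ck^m\int_{|z|<r/2}e^{-\nu(q/4+v_j/2)}dV+Ck^{-m}\le Ck^{1/2}.
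$$
Hence $\|s\|_{1/2}^2\le\|s\|_0\|s\|_1\le Ck^{1/2}$. On $D$ we have $A=y$,
and so $|s|e^{-k\Theta/2}\ge|y|-Ck^{-m}$. Thus
$$
e^{kE_k(1/2,z)}\ge ck^{-1/2}\dist(z,o)^2,\qquad
z\in D,\quad\dist(z,o)\ge1/k .
$$
Dividing by \eqref{UP} proves Theorem \ref{SHARP}. \qed

\end{document}
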